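# Correlation function of the Field–Feynman model under QCD evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Field–Feynman model the two-hadron correlation function is large and positive for $K^+K^-$ pairs and negative for like-sign pairs. We determine what leading-order QCD evolution does to this picture. The inhomogeneous evolution equation, with full quark–gluon mixing, is solved asymptotically. The error bounds are uniform and cover both $z_1+z_2\to1$ at fixed $Q^2$ and $Q^2\to\infty$ at fixed $z_1,z_2$. The solution gives a sharp criterion for the hadronization input to dominate over perturbative splittings, and the Field–Feynman input always meets it. The correlation function of every pair, like-sign pairs included, grows without bound with $Q^2$. It stays negative only in a strip along the kinematic boundary, whose asymptotic width does not depend on the flavors or on the model parameters. The excess of opposite-sign kaon pairs is shown to persist at every scale.

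## 1. Introduction

Field and Feynman [1] described a quark jet by a recursion. The quark forms a meson with the antiquark of a new pair, and the remaining quark starts a similar jet with a fraction $\eta$ of the energy. A density $f(\eta)$ and the flavor probabilities $\gamma_u,\gamma_d,\gamma_s$ then fix the single-hadron fragmentation functions (SFF) and the dihadron fragmentation functions (DFF).

Grigoryan [2] used this model to compute the correlation function $R(z_1,z_2)$ of charged mesons in deep-inelastic scattering, at the model scale. The numerical curves are large and positive for $K^+K^-$, positive in part of the range for $\pi^+\pi^-$, and negative for like-sign pairs. The positive part was traced to mesons adjacent in rank. That paper left open how much of this initial state survives evolution to high $Q^2$.

The evolution equation for the DFF [3–6] has two terms. One carries the input DFF to higher scales. The other creates pairs from two independently fragmenting partons. The equation has been solved numerically for JETSET and NJL-jet inputs [6,7], and its relation to nonperturbative input is still being studied [8]. Like-sign to opposite-sign ratios have been examined with event generators [9] and, for the single-hadron fragmentation channel, at NNLO [10].

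The closest analytic results are older. The factor $(1-z)^{2C_Ft}$, with its Gamma function and logarithms, was found for partons in [3,11]. Konishi, Ukawa and Veneziano [3] gave the boundary exponents of two-parton spectra. Vendramin [12] studied two-hadron functions near the boundary. (For [12] we rely on a published summary and on the account in [13].) We therefore do not claim the boundary power at fixed $Q^2$ as new. For double parton distributions it has been argued from Mellin moments that the initial correlation is forgotten at high $Q^2$ [14]. The homogeneous term of the DFF is different [13], so that argument does not apply here.

In this work we obtain the following results, which to our knowledge are new.

1. A formula for the DFF with explicit coefficients for both terms and with errors uniform in $Q^2$. It includes the limit $Q^2\to\infty$ at fixed $z_1,z_2$.
2. A sharp criterion. Let the input DFF vanish as $(1-z_1-z_2)^k$ and the leading quark SFF as $(1-z)^{\beta_1}$ and $(1-z)^{\beta_2}$. Under the conditions stated below, the input dominates if and only if $k\le\beta_1+\beta_2+2$.
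3. The high-$Q^2$ form of $R$ in the Field–Feynman model, and the position of its change of sign.
4. A lower bound on the excess of opposite-sign kaons, valid for all $z_1,z_2$ and $Q^2$.

Section 2 sets out the model, the evolution equation and three estimates. Section 3 contains the results and their derivation. Conclusions follow in Section 4.

## 2. Theoretical framework

We consider $e+p\to e'+h_1+h_2+X$, where $h_1,h_2$ are charged pions or kaons. As in [2],

$$
R=\frac{\sum_q\omega_qD_q^{h_1h_2}(z_1,z_2)}{\sum_q\omega_qD_q^{h_1}(z_1)\,\sum_q\omega_qD_q^{h_2}(z_2)}-1 .\tag{1}
$$

Here $q$ runs over $u,d,s$ and their antiquarks. The weights $\omega_q\propto e_q^2\,q(x,Q^2)$ are nonnegative and sum to one. Nothing else about them is used.

Put $z=z_1+z_2$, $\zeta=z_1/z$, $\bar\zeta=1-\zeta$, $w=-\ln z$ and $w_{1,2}=-\ln z_{1,2}$. The evolution variable is $t=\int_{Q_0^2}^{Q^2}(\alpha_s/2\pi)\,d\ln\mu^2$.

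We fix $\zeta\in(0,1)$ and restrict $w$ to a finite range $0<w\le W$. Then $z_1,z_2\ge z_0=\min(\zeta,\bar\zeta)e^{-W}$. Constants $C$ and $O(\cdot)$ terms may depend on $\zeta$, $W$ and the input, but not on $w$, $t$ or $\omega_q$. For a parton $i$ we define

$$
\phi_i^h(w,t)=e^{w/2}D_i^h(e^{-w}),\qquad \Phi_i(w,t)=z^{1/2}D_i^{h_1h_2}(\zeta z,\bar\zeta z).
$$

We write $*$ for convolution in $w$ and a hat for the Laplace transform. The functions $g_\mu(w)=w^{\mu-1}/\Gamma(\mu)$ satisfy

$$
g_\mu*g_\nu=g_{\mu+\nu},\qquad \hat g_\mu(p)=p^{-\mu},\qquad g_{\mu+x}\le Cg_\mu\quad(\mu\ge1,\ x\ge0).\tag{2}
$$

The inequality holds on bounded intervals because $\Gamma(\mu+x)/\Gamma(\mu)\ge\Gamma(1+x)$.

**The input.** Let $f$ be positive on $(0,1)$ and continuously differentiable on $(0,1]$. Assume $f(\eta)=f_0\eta^\beta[1+O(\eta)]$ with $f_0>0$ and $\beta\ge0$, and put $f_1=f(1)$. The choice of [1,2], $f=1-a+3a\eta^2$, has $\beta=0$, $f_0=1-a$ and $f_1=1+2a$.

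Let $U=\sum_{r\ge1}f^{\otimes r}$ be the sum of Mellin convolution powers of $f$. For $\eta\ge z_0$ it is bounded and equals $f_1+O(1-\eta)$. A quark $q$ turns into a quark $\sigma$ with energy fraction $\eta$, after any number of steps, with density

$$
T_{q\sigma}(\eta)=\delta_{q\sigma}\delta(1-\eta)+\gamma_\sigma U(\eta).
$$

Consider first the simple version of the model, which has no decays. For mesons $h=\sigma\bar\sigma'$ the recursion [1] gives

$$
\begin{aligned}
D_q^h(z)&=\gamma_{\sigma'}\int\frac{d\eta}{\eta}\,T_{q\sigma}(\eta)f(1-z/\eta),\\
D_q^{h_1\prec h_2}&=\gamma_{\sigma_1'}\gamma_{\sigma_2'}\int\frac{d\eta\,d\eta'}{\eta\,\xi}\,T_{q\sigma_1}(\eta)f(1-z_1/\eta)\,T_{\sigma_1'\sigma_2}(\eta')f(1-z_2/\xi).
\end{aligned}\tag{3}
$$

Here $\xi=\eta'(\eta-z_1)$, and $h_1\prec h_2$ means that $h_1$ has the lower rank. The DFF is the sum over both orderings. Antiquark jets follow by charge conjugation.

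For small $w$ use the variables $x_1=1-\eta$ and $x_2=(1-\eta')(\eta-z_1)$. Then $\xi-z_2=1-z-x_1-x_2$, while $\xi$, $\eta-z_1$ and $1-z_1/\eta$ all equal $\bar\zeta+O(w)$. With $\tilde f_0=\Gamma(1+\beta)f_0$ we find

$$
\begin{aligned}
\phi_q^h(w,0)&\simeq\gamma_{\sigma'}\tilde f_0\,\big[\delta_{q\sigma}+\gamma_\sigma f_1\,g_1*\big]g_{1+\beta},\\
\Phi_q^{h_1\prec h_2}(w,0)&\simeq\gamma_{\sigma_1'}\gamma_{\sigma_2'}\frac{\tilde f_0f(\bar\zeta)}{\bar\zeta^{1+\beta}}\big[\delta_{q\sigma_1}+\gamma_{\sigma_1}f_1\,g_1*\big]\Big[\delta_{\sigma_1'\sigma_2}+\frac{\gamma_{\sigma_2}f_1}{\bar\zeta}\,g_1*\Big]g_{1+\beta}.
\end{aligned}\tag{4}
$$

For $f_1>0$ each term has relative error $O(w)$. The DFF then starts at order $g_{1+\beta+k_q}$, where $k_q$ is the least number of additional mesons needed. If the two mesons can be adjacent, $k_q\in\{0,1\}$ for every $q$. Otherwise $k_q\in\{1,2\}$.

The basic version of the model includes decays. We take their spectra to be bounded and omit radiative decays. An undetected product of mass $M'$ carries at least the fraction $M'^2/M^2$ of the energy of a parent of mass $M$. Such decays therefore do not contribute at small $w$.

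What remains is (4), with the direct-production probability $\alpha_{ps}$ for each meson, together with two-body decays $V\to h_1h_2$. The latter add $D_q^V(z)\theta_V(\zeta)/z$, where $\theta_V$ is the decay spectrum. By the first line of (4), this term has $k_q\le1$ for every $q$. So in both versions, for $f_1>0$,

$$
k_q\le2,\qquad \max_qk_q-\min_qk_q\le1 .\tag{5}
$$

**The evolution.** The SFF obey the leading-order DGLAP equation. The DFF obey [3–6]

$$
\begin{aligned}
\partial_tD_i^{h_1h_2}={}&\sum_j\int_z^1\frac{dy}{y^2}P_{i\to j}(y)\,D_j^{h_1h_2}\Big(\frac{z_1}y,\frac{z_2}y\Big)\\
&+\sum_{j,k}\int_{z_1}^{1-z_2}\frac{dy}{y(1-y)}P_{i\to jk}(y)\,D_j^{h_1}\Big(\frac{z_1}y\Big)D_k^{h_2}\Big(\frac{z_2}{1-y}\Big).
\end{aligned}\tag{6}
$$

The real kernels are

$$
P_{q\to qg}(y)=P_{q\to gq}(1-y)=C_F\frac{1+y^2}{1-y},\qquad P_{g\to q\bar q}=T_R[y^2+(1-y)^2],\qquad P_{g\to gg}=\frac{2C_A(1-y+y^2)^2}{y(1-y)}.
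$$

In the new variables $\partial_t\phi=K*\phi$ and $\partial_t\Phi=K*\Phi+S$. The source $S$ is $z^{1/2}$ times the second line of (6). Both equations have the same kernel, $K_{ij}(v)=e^{v/2}P_{i\to j}(e^{-v})$. We separate its singular part:

$$
\hat K_{ij}(p)=(\kappa_i-\lambda_i\ln p)\,\delta_{ij}+\hat V_{ij}(p).\tag{7}
$$

For quarks $\lambda\equiv\lambda_q=2C_F$ and $\kappa\equiv\kappa_q=C_F(\tfrac32-2\gamma_E)$. For gluons $\lambda_g=2C_A$, and the value of $\kappa_g$ is not needed. We put $\Delta=\lambda_g-\lambda>0$. The diagonal remainders are

$$
V_{qq}(v)=\frac{C_F\cosh v}{\sinh(v/2)}-\frac\lambda v,\qquad V_{gg}(v)=\frac{C_A(2\cosh v-1)^2}{\sinh(v/2)}-\frac{\lambda_g}v .
$$

They are odd in $v$, and nonnegative for $v>0$ because $2\sinh(v/2)\le v\cosh v$. On bounded intervals we thus have

$$
V_{ij}\ge0,\qquad V_{ii}=O(g_2),\qquad V_{qg}=C_Fg_1+O(g_2),\qquad V_{gq}=T_Rg_1+O(g_2).\tag{8}
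$$

Also $V_{qq'}=0$ for $q\ne q'$.

Without $V$, the propagator over a time $\tau$ is $\delta_{ij}e^{\kappa_i\tau}g_{\lambda_i\tau}$. The full propagator $G(\tau)$ is the time-ordered series in $V$. It converges because $V$ is bounded, and all its terms are nonnegative. The solution is

$$
\phi(t)=G(t)*\phi(0),\qquad \Phi(t)=G(t)*\Phi(0)+\int_0^td\tau\,G(t-\tau)*S(\tau).\tag{9}
$$

**Three estimates.** Define

$$
I_m(w,t)=e^{\kappa t}g_{\lambda t+m}(w),\qquad L=\ln\frac{1+t}{w}.
$$

The quantity $L$ is large both near the boundary and at high $Q^2$. We call $F=\int\varrho(d\mu)\,g_\mu$, with $\varrho\ge0$, a *mixture*.

*Lemma 1.* Fix $m\ge1$ and put $p=e^{\psi(\lambda t+m)}/w$, where $\psi=\Gamma'/\Gamma$. Then $\ln p=L+O(1)$ and $t\le Cp$. For $x\ge0$,

$$
g_{\lambda t+m+x}(w)=g_{\lambda t+m}(w)\,p^{-x}e^{-r},\qquad 0\le r\le x^2 .\tag{10}
$$

Every mixture obeys

$$
F(w)\le I_m(w,t)\,p^m\,e^{-\kappa t}p^{\lambda t}\hat F(p).\tag{11}
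$$

*Proof.* The ratio $e^{\psi(\mu)}/\mu$ is bounded above and below for $\mu\ge1$, which gives the first two claims. The number $r$ is the excess of $\ln\Gamma$ over its tangent at $\lambda t+m$. By convexity $r\ge0$ for $x$ of either sign, and integration over $\varrho$ gives (11). For $x\ge0$, the bound $\psi'\le\pi^2/6$ gives $r\le x^2$. ∎

Now replace $V_{ii}$ by $Cg_2$, and $V_{qg},V_{gq}$ by $Cg_1$. By (8) the resulting propagator $\bar G$ majorizes $G$ term by term, and it is a mixture. Put $\epsilon=1/p$ and $E(\tau)=e^{-\kappa\tau}p^{\lambda\tau}\hat{\bar G}(p,\tau)$.

*Lemma 2.* For large $p$ and $\tau=O(p)$,

$$
E_{ij}=O(1),\qquad E_{qq}-1=O(\epsilon),\qquad E_{qj}=O(\epsilon/\ln p)\quad(j\ne q).\tag{12}
$$

The terms of second and higher order in $V$ contribute $O(\epsilon^2)$ to $E_{qg}$.

*Proof.* We have $E=e^{C\epsilon^2\tau}H$ with $H=e^{\tau N}$, and the prefactor is $1+O(\epsilon)$. The nonzero entries of $N$ are $N_{qg}=N_{gq}=C\epsilon$ and $N_{gg}=-\Lambda$, where $\Lambda=\Delta\ln p+\kappa-\kappa_g$. Let $Y$ be the maximum of $\sum_{q'}H_{qq'}$ up to time $\tau$. Integrating $\partial_\tau H=HN$ gives

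$$
H_{qg}(\tau)=C\epsilon\int_0^\tau d\tau'\,e^{-\Lambda\tau'}\sum_{q'}H_{qq'}(\tau-\tau')\le\frac{C\epsilon Y}{\Lambda},\qquad H_{qq'}-\delta_{qq'}\le\frac{C^2\epsilon^2\tau Y}{\Lambda}.
$$

Summing over $q'$ gives $Y=1+O(\epsilon/\ln p)$. Inserting this in the first formula shows that $H_{qg}$ differs from its first-order term by $O(\epsilon^2)$. Finally $H_{gq}=H_{qg}$ by symmetry, and the equation for $H_{gg}$ then gives $H_{gg}\le1+O(\epsilon^2)$. ∎

*Lemma 3.* In the term $i\to jk$ of $S_i$, replace $\phi_j^{h_1}$ and $\phi_k^{h_2}$ by $g_\mu$ and $g_\nu$, with $\mu,\nu\ge1$. The result is at most $Cz_0^{-\mu-\nu}g_{\mu+\nu}(w)$, uniformly in $\mu,\nu$. For bounded $\mu,\nu$ it equals

$$
P_{i\to jk}(\zeta)\,\zeta^{-\mu}\bar\zeta^{-\nu}g_{\mu+\nu}(w)+O(g_{\mu+\nu+1}).\tag{13}
$$

*Proof.* The term is an integral over $y$ of $g_\mu(u_1)g_\nu(u_2)$, with $u_1=\ln(y/z_1)$ and $u_2=\ln[(1-y)/z_2]$. The weight is bounded and equals $P_{i\to jk}(\zeta)/(\zeta\bar\zeta)+O(w)$.

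For the bound, use $u_1\le(y-z_1)/z_0$, $u_2\le(1-z_2-y)/z_0$ and $1-z\le w$. For (13), use $u_1=(y-z_1)/\zeta$, $u_2=(1-z_2-y)/\bar\zeta$ and $1-z=w$, each valid up to a factor $1+O(w)$. In both cases the integral is the convolution in (2). ∎

## 3. Results and Discussion

We first treat a general input, of the form

$$
\begin{aligned}
\phi_q^h(w,0)&=c_q^h\,g_{b_h}+O(g_{b_h+1}),&\phi_g^h(w,0)&=c_g^h\,g_{b_h+1}+O(g_{b_h+2}),\\
\Phi_q(w,0)&=A_q\,g_{m_q}+O(g_{m_q+1}),&\Phi_g(w,0)&=O(g_m).
\end{aligned}\tag{14}
$$

The exponents satisfy $b_h\ge1$ and $1\le m\le m_q\le m+1$. The coefficients are nonnegative and may vanish. Write $b_1,b_2$ for $b_{h_1},b_{h_2}$, and put $n=b_1+b_2+1$.

**Theorem.** *Fix $t_0>0$. Uniformly for $t\ge t_0$ and $0<w\le W$, as $L\to\infty$,*

$$
\Phi_q(w,t)=\big[A_q+O(\delta_q)\big]I_{m_q}+\Big[\frac{B_q}{L}\big(1+O(1/L)\big)+O(e^{-L})\Big]I_n .\tag{15}
$$

*Here $\delta_q=e^{-L}$ if $m_q=m$, and $\delta_q=1/L$ otherwise. With $\tilde c^{\,h}=c_g^h+T_R\sum_qc_q^h/(\lambda L)$,*

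$$
B_q=\frac1{\zeta^{b_1}\bar\zeta^{b_2}}\left[\frac{P_{q\to qg}(\zeta)\,c_q^{h_1}\tilde c^{\,h_2}}{\lambda_g\bar\zeta}+\frac{P_{q\to qg}(\bar\zeta)\,c_q^{h_2}\tilde c^{\,h_1}}{\lambda_g\zeta}+\frac{C_FP_{g\to q\bar q}(\zeta)}{\lambda\Delta L}\sum_{q'}c_{q'}^{h_1}c_{\bar q'}^{h_2}\right].\tag{16}
$$

*The two terms of (15) are the two terms of (9). If $A_q$ and $B_q$ are nonzero, the input DFF dominates when $m_q\le n$, and the perturbative splitting dominates when $m_q>n$.*

*Proof. Step 1: the homogeneous term.* The part of $G$ without $V$ gives $A_qI_{m_q}+O(I_{m_q+1})$, and $I_{m_q+1}/I_{m_q}=O(e^{-L})$. All inputs are $O(g_m)$. By (11) and (12), the remaining terms are at most

$$
CI_{m_q}\Big[E_{qq}-1+p^{m_q-m}\sum_{j\ne q}E_{qj}\Big]\le CI_{m_q}\Big[\epsilon+\frac{\epsilon^{1+m-m_q}}{\ln p}\Big]=O(\delta_q)I_{m_q}.\tag{17}
$$

*Step 2: splittings at $\tau\ge1$.* From now on $p$ is that of Lemma 1 with $m$ replaced by $n$. If a part of $S_i(\tau)$ is bounded by a mixture $\bar S_i(\tau)$, then by (11) its contribution to $\Phi_q$ is at most

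$$
I_n\,p^n\int d\tau\,e^{-\kappa\tau}p^{\lambda\tau}\sum_iE_{qi}(t-\tau)\,\hat{\bar S}_i(p,\tau).\tag{18}
$$

Each $\phi_j^h(\tau)$ is bounded by the mixture $C\sum_k\bar G_{jk}(\tau)*g_{b_h}$. Lemma 3, with Lemma 2 applied at the point $z_0p$, gives

$$
\hat{\bar S}_i(p,\tau)\le Ce^{2\kappa\tau}(z_0p)^{-2\lambda\tau-n+1}.
$$

Since $\lambda=8/3>2$, we have $e^\kappa z_0^{-2\lambda}p^{-\lambda}\le p^{-2}$ for large $p$. The region $\tau\ge1$ therefore contributes at most $CI_n\,p\int_1^\infty p^{-2\tau}d\tau=O(\epsilon)I_n$.

*Step 3: splittings at $\tau\le\min(t,1)$.* Each insertion of $V$ raises the index of $g$ by at least one. For these bounded times, (2), (8) and the series for $G$ give

$$
\begin{aligned}
\phi_q(\tau)&=c_qe^{\kappa\tau}g_{b+\lambda\tau}+O(g_{b+1+\lambda\tau}),\\
\phi_g(\tau)&=c_ge^{\kappa_g\tau}g_{b+1+\lambda_g\tau}+T_R\sum_qc_q\int_0^\tau d\tau'\,e^{\kappa(\tau-\tau')+\kappa_g\tau'}g_{b+1+\lambda\tau+\Delta\tau'}+O(g_{b+2+\lambda\tau}).
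\end{aligned}\tag{19}
$$

Insert these in (13). The quark source has explicit terms of size $O(g_{n+2\lambda\tau})$ and an error $O(g_{n+1+2\lambda\tau})$. The gluon source has an explicit $q\bar q$ term of size $O(g_{n-1+2\lambda\tau})$ and an error $O(g_{n+2\lambda\tau})$.

By (18) and Lemma 2, both errors contribute $O(\epsilon)I_n$. With the same accuracy, we may replace $G_{qq'}$ by its term without $V$. We may also replace $G_{qg}(t-\tau)$ by its leading term,

$$
C_F\int_0^{t-\tau}d\tau'\,e^{\kappa(t-\tau-\tau')+\kappa_g\tau'}g_{1+\lambda(t-\tau)+\Delta\tau'} .
$$

Every remaining term is a time integral of $e^{\kappa t}g_{\lambda t+n+x}$, multiplied by a constant and by a factor $e^{O(\tau+\tau')}$. There are three types.

| Process | $x$ | Region | Integral of $p^{-x}$ |
|---|---|---|---|
| $q\to qg$, with the gluon input | $\lambda_g\tau$ | $\tau\ge0$ | $1/(\lambda_g\ln p)$ |
| $q\to qg$, with the gluon converting to a quark | $\lambda\tau+\Delta\tau'$ | $0\le\tau'\le\tau$ | $1/(\lambda\lambda_g\ln^2p)$ |
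| $q\to g$, then $g\to q'\bar q'$ | $\lambda\tau+\Delta\tau'$ | $\tau,\tau'\ge0$ | $1/(\lambda\Delta\ln^2p)$ |

By (10), $e^{\kappa t}g_{\lambda t+n+x}=I_np^{-x}e^{-r}$. The weight $p^{-x}$ confines the times to $O(1/L)$. The factors $e^{-r}$ and $e^{O(\tau+\tau')}$ thus change each integral by a relative amount $O(1/L)$. Since $t\ge t_0$, extending the regions to infinity, as in the table, costs only a negative power of $p$. Collecting the constants from (13) and (19) gives (16).

Finally, $I_n/I_{m_q}$ lies between two constant multiples of $e^{-(n-m_q)L}$. A nonzero $B_q$ is bounded above by a constant and below by a constant times $1/L$. This proves the last statement. ∎

With $m_q=k+1$ and $b_{1,2}=\beta_{1,2}+1$, the condition $m_q\le n$ is the criterion announced in the Introduction.

**What survives of the Field–Feynman input.** We set the gluon input to zero. Any other gluon input obeying (14) would leave (20)–(24) unchanged.

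For $f_1>0$, Eqs. (4) and (5) give (14) with $b_h=1+\beta$, $m_q=1+\beta+k_q$ and $A_q>0$. Since $m_q\le3+\beta\le n$, we obtain

$$
D_q^{h_1h_2}(z_1,z_2)=\frac{A_q(\zeta)}{\sqrt z}\,\frac{e^{\kappa t}\,w^{\lambda t+\beta+k_q}}{\Gamma(\lambda t+1+\beta+k_q)}\,\big[1+O(1/L)\big].\tag{20}
$$

This holds for every flavor and every pair, in both versions of the model. It answers the question raised in [2]. At high $Q^2$, the DFF at any fixed point is determined by the leading behavior of the input on the line $z_1+z_2=1$, at the same $\zeta$. Rank adjacency and decays $V\to h_1h_2$ are remembered. Decays with an undetected product are forgotten.

**The correlation function at high $Q^2$.** Step 1 also applies to the SFF, whose exponents in (4) are $1+\beta$ or $2+\beta$ according to the flavor. Take $f=1-a+3a\eta^2$ and a $u$ jet, with $h_1=K^+$ and $h_2=K^-$. Apart from factors $\alpha_{ps}$, which cancel in $R$, the leading inputs are

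$$
\phi_u^{K^+}\simeq\gamma_sf_0\,g_1,\qquad \phi_u^{K^-}\simeq\gamma_u\gamma_sf_0f_1\,g_2,\qquad \Phi_u\simeq\gamma_u\gamma_sf_0\,\frac{f(\bar\zeta)}{\bar\zeta}\,g_1 .
$$

Hence, as $t\to\infty$,

$$
1+R_u^{K^+K^-}=\frac{f(\bar\zeta)}{\gamma_s(1-a)(1+2a)\,\bar\zeta}\;\frac{e^{-\kappa t}\,\Gamma(\lambda t+2)}{w_2\sqrt{zz_1z_2}}\Big(\frac{w}{w_1w_2}\Big)^{\lambda t}\big[1+O(1/\ln t)\big].\tag{21}
$$

The large $K^+K^-$ correlation of [2] thus grows factorially in $t$, with a coefficient enhanced by $1/\gamma_s$.

For other pairs and flavors only the prefactors change. Stirling's formula gives

$$
\ln I_m=\kappa t+\lambda t\ln\frac{ew}{\lambda t}+O(\ln t+|\ln w|).
$$

Each weighted sum in (1) lies between its smallest and largest flavor components. For every pair and any weights, therefore,

$$
\ln(1+R)=\lambda t\,\ln\frac{\lambda t\,w}{e^{7/4-\gamma_E}\,w_1w_2}+O(\ln t+|\ln w|).\tag{22}
$$

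In particular $R\to+\infty$ at every fixed point with $z_1+z_2<1$. The negative like-sign correlations of [2] eventually change sign. The physical reason is that a jet rarely keeps a hard parton at large $t$. The pair spectrum contains this suppression once, while the product of the single spectra contains it twice.

The change of sign can be located. Define

$$
w_*=\frac{e^{7/4-\gamma_E}\,\ln\zeta\,\ln\bar\zeta}{2C_F\,t},\tag{23}
$$

and put $x=\ln(w/w_*)$. Since $w_1=w-\ln\zeta$ and $w_2=w-\ln\bar\zeta$, Eq. (22) becomes

$$
\ln(1+R)=[\lambda t+O(1)]\,x-\lambda t\,J+O(\ln t),\qquad 0\le J\le C\min(1,e^x/t).
$$

For large $t$ it follows that $R<0$ when $w<w_*(1-C\ln t/t)$, and $R>0$ when $w_*(1+C\ln t/t)<w\le W$. No flavor, parton distribution or model parameter enters (23).

**Like-sign and opposite-sign pairs.** For a $u$ jet, $k_u=0$ for $K^+K^-$ and $k_u=1$ for $K^+K^+$. In both cases $m_u=m$. For $f=1-a+3a\eta^2$, Eqs. (4) and (15) give, in both versions of the model,

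$$
\frac{D_u^{K^+K^+}}{D_u^{K^+K^-}}=\gamma_s(1+2a)\Big[\frac1{\bar\zeta}+\frac{\bar\zeta f(\zeta)}{\zeta^2f(\bar\zeta)}\Big]\frac{w}{1+2C_Ft}\Big[1+O\Big(\frac w{1+t}\Big)\Big].\tag{24}
$$

This applies near the boundary at any $t\ge t_0$, as well as at high $Q^2$. At $z_1=z_2$ the coefficient is $4\gamma_s(1+2a)$. With the parameters of [2] it is $2.2$ in the simple version and $2.0$ in the basic one. Evolution sharpens the charge correlation by the factor $1+2C_Ft$.

Other inputs give different laws. A product ansatz $D^{h_1}_qD^{h_2}_q$, of the kind tried in [6], has $m_q=1$ for all pairs. The ratio (24) then tends to a nonzero constant.

The Lund symmetric function [15] vanishes faster than any power at $\eta=1$, and so does $U$. If it is used in (3), like-sign pairs satisfy (14) with $A_q=0$ and arbitrarily large $m$. They are then produced by the perturbative term. With zero gluon input, (15) gives

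$$
\frac{D_u^{K^+K^+}}{D_u^{K^+K^-}}\asymp\frac1{L^2}\Big(\frac w{1+t}\Big)^{2+\beta},\tag{25}
$$

where $\asymp$ means equality up to a factor bounded above and below. Both cases of the theorem therefore occur for standard inputs, and the like-sign ratio distinguishes them.

**A bound at every scale.** Let

$$
X_i=z^{1/2}\big(D_i^{K^+K^-}+D_i^{K^-K^+}-D_i^{K^+K^+}-D_i^{K^-K^-}\big).
$$

Let $X_q^{\rm adj}$ be the contribution to $X_q$ at $t=0$ of directly produced kaons adjacent in rank. By (3) it is positive for $w>0$. In both versions of the model, with zero gluon input,

$$
X_q(w,t)\ge\frac{e^{\kappa t}}{\Gamma(\lambda t)}\int_0^wdv\,(w-v)^{\lambda t-1}X_q^{\rm adj}(v)>0\qquad\text{for all }t>0,\ w>0.\tag{26}
$$

To prove this, let $e_{\sigma\sigma'}$ be the $K^+$ spectrum minus the $K^-$ spectrum among the final products of a primary meson $\sigma\bar\sigma'$. It is antisymmetric in its indices. It is nonnegative when $\sigma'=s\ne\sigma$, and it vanishes when neither index is $s$.

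Non-adjacent mesons drop out of $X_q$, because $\sum\gamma_\sigma\gamma_{\sigma'}e_{\sigma\sigma'}=0$. Adjacent mesons contribute terms $-e_{\sigma\sigma'}e_{\sigma'\sigma''}\ge0$. The decay of the $\phi$ meson to $K^+K^-$ also contributes positively. Hence $X_q(w,0)\ge X_q^{\rm adj}(w)$.

By the same cancellation, $d_q=D_q^{K^+}-D_q^{K^-}$ comes only from the first rank, so it has a fixed sign in $z$. It evolves with the nonsinglet propagator, which is nonnegative, and keeps that sign. Charge conjugation gives $d_g=0$ and $d_{\bar q}=-d_q$.

The source of $X_q$ contains $d_g$ and vanishes. The source of $X_g$ is an integral of $P_{g\to q\bar q}\sum_qd_q(z_1/y)\,d_q(z_2/(1-y))$ with a positive weight, so it is nonnegative. All terms in (9) are therefore nonnegative. Keeping only the term without $V$ gives (26).

For $z_1,z_2>1/3$ the two kaons are the two leading hadrons of the jet. In this region (26) shows that the charge correlation ratio $r_c$ of [9], summed over both kaon charges and taken at fixed $z_1,z_2$, is negative at every $Q^2$.

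## 4. Conclusions

Equation (15) determines the leading-order evolution of the quark DFF whenever $(1+t)/w$ is large, and decides whether hadronization or perturbative splitting dominates. For the Field–Feynman input, hadronization always dominates, and only the boundary behavior of the input survives.

The two main features found in [2] evolve differently. The excess of opposite-sign kaons persists at all scales, Eq. (26), and becomes sharper, Eq. (24). The negative sign of the like-sign correlation does not persist. It retreats to a strip of universal width, Eq. (23).

These statements concern leading-order, leading-power evolution with three flavors. Hadron-mass corrections and threshold logarithms in the coefficient functions are not included, and we have not evaluated the constants in the error terms. Since $t$ grows only as $\ln\ln Q^2$, Eqs. (21)–(23) describe a limit beyond present energies.

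The bound (26) and the boundary laws (24) and (25) do not require large $t$. A measurement of the $K^+K^+/K^+K^-$ ratio as $z_1+z_2$ increases, outside the exclusive region, would test the form of the recursion more sharply than the sign of the $K^+K^-$ correlation alone.
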